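\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\lo}{\mathsf{0}}
\newcommand{\li}{\mathsf{1}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ends}[1]{\mathrm{ends}(#1)}

\title[Comparing skew Schur functions]{Comparing skew Schur functions:\\ recovering the ends of a shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem to decide when two skew shapes have the same skew Schur function. Known necessary conditions, such as equality of row overlap partitions, count features of a shape without locating them. We show that the skew Schur function of any connected shape determines its two ends, box for box. More precisely, if $s_A=s_B$ and $B$ is neither $A$ nor its rotation, then both shapes can be cut at a symmetric pair of one-box diagonals. The two pieces cut from $A$ are not rotations of each other, and they are exactly the two pieces cut from $B$.

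We also show that one extra box removes all ambiguity. If $A^+$ is $A$ with its bottom row lengthened by one box on the left, then the ratio $s_{A^+}/s_A$ determines $A$. Both results come from factoring the gradient of a normalized Jacobi--Trudi determinant. The full classification conjectured by McNamara and van Willigenburg is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

How much of a skew shape $A$ can be recovered from the skew Schur function $s_A$? Equivalently, when do two families of Littlewood--Richardson coefficients coincide? The question reduces to connected shapes \cite{RSvW07,BRvW09}, and we always have $s_A=s_{A^\circ}$, where $A^\circ$ is $A$ rotated by $180^\circ$. There are many further equalities. They have been classified for ribbons \cite{BTvW06}, for straight shapes \cite{vW05} and in the multiplicity-free case \cite{Gut09}. McNamara and van Willigenburg \cite{McvW09} conjectured a general classification, but the problem is still described as a major open one in \cite{CP26}.

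The difficulty lies in finding necessary conditions. Reiner, Shaw and van Willigenburg \cite{RSvW07} showed that $s_A$ determines the row overlap partitions of $A$. McNamara showed that these are already determined by the Schur support of $s_A$ \cite{McN08}, and even by its support in the fundamental quasisymmetric basis \cite{McN14}. Overlap partitions are sorted lists, so they forget where each overlap occurs. Our aim is to recover positions.

Number the diagonals of a connected shape $A$ by $1,\ldots,n$ from southwest to northeast. Call $b$ a \emph{neck} of $A$ if diagonal $b$ has just one box. In that case, let $A[b]$ be the connected shape formed by the first $b$ diagonals. Thus $A^\circ[b]$, when defined, is the rotation of the part of $A$ in its last $b$ diagonals. Shapes are considered up to translation.

\begin{example}\label{exa:intro}
An equality of Stembridge, recorded in \cite{RSvW07}, gives $s_A=s_B$ for $A=4321/2$ and $B=4321/11$. Here $A[2]=B[2]$ is a vertical domino, and $A^\circ[2]=B^\circ[2]$ is a horizontal domino. So the two shapes agree at each end, while their two ends are unlike each other.
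\end{example}

We show that this pattern is unavoidable. The following results hold for all connected skew shapes.
\begin{enumerate}
\item Suppose $s_A=s_B$ and $B\notin\{A,A^\circ\}$. Then, after rotating $B$ if necessary, there is a $b<n/2$ with $A[b]=B[b]$ and $A^\circ[b]=B^\circ[b]$, but $A[b]\ne A^\circ[b]$. This is our main result, Theorem~\ref{thm:main}.
\item Consequently an explicit unordered pair of shapes, $\ends{A}$, is an invariant of $s_A$ (Corollary~\ref{cor:ends}). It separates shapes that overlaps cannot separate, and it often determines $A$ up to rotation.
\item The ratio $s_{A^+}/s_A$ is a complete invariant of $A$ (Theorem~\ref{thm:ratio}). More generally, an equality between distinct shapes never survives a sufficiently short extension at one end (Theorem~\ref{thm:prolong}).
\end{enumerate}

The proofs attach a polynomial $U_w(t)$ to a word $w$ that encodes the shape. The polynomial is built from the word read from left to right. We show that $s_A$ carries the same information as a truncated product of two such polynomials, one for each end of $A$. The main work is to separate the two factors.

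Sections~\ref{sec:prelims} and~\ref{sec:prior} contain preliminaries and prior results. Items (a) and (b) are proved in Section~\ref{sec:main}, and item (c) in Section~\ref{sec:adding}. In Section~\ref{sec:conjecture} we say what remains of the classification conjecture.

\section{Preliminaries}\label{sec:prelims}

\subsection{Skew shapes and words}

Let $A=\lambda/\mu$ be connected, with $k$ rows, all nonempty, and with $\mu_k=0$. It has $n=\lambda_1+k-1$ diagonals. Put
\[
I=\{\mu_r+k-r : 1\le r\le k\},\qquad J=\{\lambda_r+k-r: 1\le r\le k\}.
\]
Then $0\in I\setminus J$ and $n\in J\setminus I$. Row $r$ occupies the diagonals $d$ with $\mu_r+k-r<d\le\lambda_r+k-r$. Hence diagonal $d$ contains $|I\cap[0,d)|-|J\cap[0,d)|$ boxes, and connectedness says that this number is positive for $1\le d\le n$.

Define $w=w_1\cdots w_{n-1}$ by letting $w_p$ be $\lo$, $\li$, $\lu$ or $\ld$ according as $p$ lies in neither set, in both, in $I$ only, or in $J$ only. Then $w$ has equally many letters $\lu$ and $\ld$, and no prefix has more $\ld$'s than $\lu$'s. From now on, \emph{word} means a sequence with these two properties. This is a version of the classical encoding of parallelogram polyominoes by Motzkin paths; see \cite{DV84}.

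Each word $w$ comes from exactly one connected shape. We write $I_w$, $J_w$ and $s_w$ for the associated sets and skew Schur function, and we call $n$ the \emph{span} of $w$. The empty word has span $1$ and encodes a single box.

The word of $A^\circ$ is $w^*$, obtained by reversing $w$ and exchanging $\lu$ with $\ld$. Thus $I_{w^*}=n-J_w$ and $J_{w^*}=n-I_w$. An integer $b$ is a neck of $A$ exactly when $w_1\cdots w_{b-1}$ is a word, and this is then the word of $A[b]$.

A word factors uniquely into \emph{blocks}. A block is a letter $\lo$, a letter $\li$, or an \emph{arch} $\lu e\ld$, where $e$ is a word. Suppose two words begin with $\rho X$ and $\rho X'$, where $\rho$ is a word of span $p$ and $X\neq X'$ are blocks. We then say that they \emph{diverge at} $p$. Two distinct words of span $n$ diverge at a unique $p<n$.

\begin{example}
The shapes of Example~\ref{exa:intro} have words $\li\,\lu\ld\,\lo\,\li\,\lo$ and $\li\,\lo\,\li\,\lu\ld\,\lo$, which diverge at $2$.
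\end{example}

\subsection{Jacobi--Trudi determinants and their gradients}

The complete homogeneous symmetric functions $h_1,h_2,\ldots$ are algebraically independent. Set $h_0=1$ and $h_r=0$ for $r<0$, and let
\[
K=\QQ(h_1,h_2,\ldots),\qquad K_r=\QQ(h_1,\ldots,h_r),\qquad H=\sum_{r\ge0}h_rt^r.
\]
Write $\partial_r=\partial/\partial h_r$. Derivations of $K$ act on $K[[t]]$ coefficientwise. For $\varphi\in K$, put
\[
\nabla_n\varphi=\sum_{r=1}^n(\partial_r\varphi)\,t^{n-r}.
\]

Let $w$ have span $n$, and let $k=|I_w|$. The Jacobi--Trudi identity \cite[\S7.16]{ec2} reads $s_w=\det(h_{j-i})_{i\in I_w,\,j\in J_w}$. Let $c_w$ be the minor obtained by deleting row $0$ and column $n$. Its matrix is block triangular, and
\begin{equation}\label{equ:core}
c_w=\prod_{\text{blocks }\lu e\ld\text{ of }w}s_e\ \ne 0 .
\end{equation}
The following definition therefore makes sense.

\begin{definition}
Let $U_w=\sum_{i\in I_w}u_it^i$ be the unique polynomial over $K$ with $u_0=1$ and
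\[
[t^j]\,HU_w=0\quad\text{for all } j\in J_w\setminus\{n\}.
\]
Put $f_w=[t^n]\,HU_w$ and $V_w=U_{w^*}$.
\end{definition}

Thus $U_w$ is a Pad\'e denominator for $H$ with prescribed gaps. The relation between ordinary Pad\'e denominators and Toeplitz minors is classical \cite{BGM96}.

By Cramer's rule, $s_w=(-1)^{k-1}c_wf_w$, and both $f_w$ and the coefficients of $U_w$ lie in $\ZZ[h_1,\ldots,h_n][c_w^{-1}]$. Moreover,
\[
U_w\in K_{n-1}[t]\qquad\text{and}\qquad f_w\in h_n+K_{n-1}.
\]
Hence $s_w$ determines $n$, and $f_w=s_w/\partial_ns_w$. In particular, $f_{w^*}=f_w$.

\begin{lemma}\label{lem:gradient}
If $w$ has span $n$, then $\nabla_nf_w\equiv U_wV_w\pmod{t^n}$.
\end{lemma}

\begin{proof}
The polynomial $V_w-1$ is supported on $n-(J_w\setminus\{n\})$, so $f_w=[t^n]HU_wV_w$. Apply $\partial_r$. Since $\partial_rV_w$ is supported on the same set, we have $[t^n](HU_w\cdot\partial_rV_w)=0$. By symmetry, $[t^n](\partial_rU_w\cdot HV_w)=0$. What remains is $\partial_rf_w=[t^{n-r}]U_wV_w$.
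\end{proof}

Suppose $w$ begins with a word $\rho$ of span $p$. The conditions indexed by $j<p$ in the definition of $U_w$ are exactly those that define $U_\rho$. So
\begin{equation}\label{equ:local}
U_w\equiv U_\rho\pmod{t^p}.
\end{equation}
For a block $X$, let $a(\rho,X)=[t^p]U_{\rho X}$. Clearly $a(\rho,\lo)=0$ and $a(\rho,\li)=-f_\rho$.

\begin{lemma}\label{lem:arch}
Let $\rho$ have span $p$, let $X=\lu e\ld$ where $e$ has span $\ell$, and put $a=a(\rho,X)$. Then:
\begin{enumerate}
\item $a=-f_{\rho\lo e}/f_e$ and $U_{\rho X}=U_{\rho\lo e}+at^pU_e$;
\item $a\in K_{p+\ell}$, $\partial_{p+\ell}a=-1/f_e$, and $\partial_{p+\ell}U_{\rho X}=-t^pU_e/f_e$;
\item $\nabla_{p+\ell}\,a\equiv -U_{\rho X}V_e/f_e\pmod{t^\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $U_{\rho\lo e}$ and $t^pU_e$ are supported on $I_{\rho X}$. Both satisfy all the vanishing conditions for $\rho X$, except the one at $p+\ell$. That condition reads $f_{\rho\lo e}+af_e=0$, which gives (a). Since $\rho\lo e$ has span $p+\ell$, part (b) follows.

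By Lemma~\ref{lem:gradient},
\[
\nabla_{p+\ell}\,a\equiv-(U_{\rho\lo e}V_{\rho\lo e}+at^pU_eV_e)/f_e \pmod{t^{p+\ell}}.
\]
As $(\rho\lo e)^*=e^*\lo\rho^*$, we have $V_{\rho\lo e}\equiv V_e\pmod{t^\ell}$. This gives (c).
\end{proof}

\section{Prior results}\label{sec:prior}

Two earlier necessary conditions apply to all shapes and are closest to ours. The first is that $s_A$ determines the row overlap partitions \cite{RSvW07,McN08,McN14}. The $k$th of these is the sorted list of the numbers of columns shared by $k$ consecutive rows.

The second, due to Gutschwager \cite{Gut11}, is that an equality $s_A=s_B$ persists when the northwest border ribbon is removed from both shapes. In our notation this says that $s_w$ determines the product \eqref{equ:core}, which is $\pm\partial_ns_w$. Lemma~\ref{lem:gradient} allows us to use all the other partial derivatives as well.

Neither condition says where a feature of the shape lies. For ribbons, Billera, Thomas and van Willigenburg \cite{BTvW06} determined this completely, and the ribbon case of Theorem~\ref{thm:main} follows from their classification. For general shapes, the results of \cite{RSvW07,McvW09,Yea15} on composing shapes give sufficient conditions for equality.

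We will need one further result, and only in Section~\ref{sec:conjecture}. It is also what reduces the equality problem to connected shapes.

\begin{theorem}[\cite{RSvW07,BRvW09}]\label{thm:irreducible}
If $A$ is a connected skew shape, then $s_A$ is irreducible in $\ZZ[h_1,h_2,\ldots]$.
\end{theorem}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be connected skew shapes with $s_A=s_B$ and $B\notin\{A,A^\circ\}$, and let $n$ be their common number of diagonals. After replacing $B$ by $B^\circ$ if necessary, there is an integer $b<n/2$ that is a neck of each of $A$, $A^\circ$, $B$ and $B^\circ$, and that satisfies
\[
A[b]=B[b],\qquad A^\circ[b]=B^\circ[b],\qquad A[b]\ne A^\circ[b].
\]
\end{theorem}

\subsection{Consequences of the main result}

Suppose $A\ne A^\circ$. Let $\beta(A)$ be the least common neck $b$ of $A$ and $A^\circ$ with $A[b]\ne A^\circ[b]$. It exists, since $b=n$ qualifies. Define the unordered pair
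\[
\ends{A}=\{A[\beta(A)],\,A^\circ[\beta(A)]\}.
\]
It can be found by a single pass through $w$ and $w^*$.

\begin{corollary}\label{cor:ends}
Let $A$ and $B$ be connected skew shapes with $n$ diagonals and $s_A=s_B$.
\begin{enumerate}
\item If $A\neq A^\circ$, then $B\ne B^\circ$ and $\ends{A}=\ends{B}$.
\item If $A=A^\circ$ or $\beta(A)\ge n/2$, then $B\in\{A,A^\circ\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both parts are clear if $B\in\{A,A^\circ\}$. Otherwise, take $b$ as in Theorem~\ref{thm:main}. Then $A\ne A^\circ$, $B\ne B^\circ$ and $\beta(A)\le b<n/2$. Moreover, $\ends{A}$ and $\ends{B}$ are computed in the same way from the same two shapes $A[b]$ and $A^\circ[b]$.
\end{proof}

\begin{example}
Let $A=7542/421$ and $B=7543/431$. Both have row overlap partitions $3332$ and $211$, and no others. Both are reduced to a single box when the northwest border ribbon is removed. So the conditions of Section~\ref{sec:prior} do not separate them. However,
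\[
\ends{A}=\{22/1,\ 3\}\qquad\text{and}\qquad \ends{B}=\{33/1,\ 33/2\}.
\]
Therefore $s_A\ne s_B$.
\end{example}

\subsection{Comparing two words}

We first show that $U_w$ detects the first block at which two words differ.

\begin{proposition}\label{pro:two}
If the words $w$ and $w'$ diverge at $p$, then
\[
U_w/U_{w'}=1+\Delta t^p+O(t^{p+1})\qquad\text{with }\Delta\notin K_{p-1}.
\]
In particular, for a fixed word $\rho$, the element $a(\rho,X)$ determines the block $X$.
\end{proposition}

\begin{proof}
Let the words begin with $\rho X$ and $\rho X'$. By \eqref{equ:local}, the expansion holds with $\Delta=a(\rho,X)-a(\rho,X')$. We use induction on the greater of the lengths of $X$ and $X'$.

Recall that $a(\rho,\lo)=0$ and $a(\rho,\li)\in-h_p+K_{p-1}$. Together with Lemma~\ref{lem:arch}(b), this shows that $\Delta\notin K_{p-1}$, except possibly when $X=\lu e\ld$ and $X'=\lu e'\ld$ with $f_e=f_{e'}$.

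In that case write $f=f_e$, $F=f_{\rho\lo e}$ and $F'=f_{\rho\lo e'}$, so that $F-F'=-\Delta f$. The words $e$ and $e'$ have the same span $\ell$, and they diverge at some $q<\ell$. By induction,
\begin{equation}\label{equ:kappa}
U_e/U_{e'}=1+\kappa t^q+O(t^{q+1}),\qquad \kappa\in K_{\ell-1}\setminus K_{q-1}.
\end{equation}
Lemma~\ref{lem:gradient} gives $U_eV_e\equiv U_{e'}V_{e'}\pmod{t^\ell}$, so
\begin{equation}\label{equ:kappaV}
V_e/V_{e'}=1-\kappa t^q+O(t^{q+1}).
\end{equation}
By \eqref{equ:local}, the same expansion holds for $V_{\rho\lo e}/V_{\rho\lo e'}$, whereas $U_{\rho\lo e}/U_{\rho\lo e'}\equiv1\pmod{t^{p+q}}$. Applying Lemma~\ref{lem:gradient} again, we get $\nabla_{p+\ell}(F-F')=-\kappa t^q+O(t^{q+1})$. In other words,
\begin{equation}\label{equ:top}
F-F'\in-\kappa h_{p+\ell-q}+K_{p+\ell-q-1}.
\end{equation}
In particular, $\Delta\ne0$.

Suppose that $\Delta\in K_{p-1}$. If $p>\ell$, then $F-F'=-\Delta f\in K_{p-1}$, contrary to \eqref{equ:top}. If $p\le\ell$, then $F-F'\in-\Delta h_\ell+K_{\ell-1}$. Now \eqref{equ:top} forces $q=p$ and $\kappa=\Delta\in K_{q-1}$, contrary to \eqref{equ:kappa}.
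\end{proof}

Next we derive an antisymmetry from an equality $f_w=f_{w'}$. Let $U,V\in1+tK[[t]]$, let $D$ and $D'$ be derivations of $K$, and put $\xi=DH/H$ and $\xi'=D'H/H$. Suppose that
\begin{equation}\label{equ:orth}
[t^N]\bigl(D(HU)\cdot D'V\bigr)=[t^N]\bigl(DU\cdot D'(HV)\bigr)=0.
\end{equation}
Subtracting these two equations gives
\begin{equation}\label{equ:adjoint}
[t^N]\,HUV\,(\xi\,D'\log V-\xi'\,D\log U)=0.
\end{equation}
If $w$ has span $N$, then $(U_w,V_w)$ satisfies \eqref{equ:orth} for all $D$ and $D'$. Indeed, $D(HU_w)$ has no terms in the degrees $J_w\setminus\{N\}$, and $D'V_w$ is supported on $N-(J_w\setminus\{N\})$. The second equation is symmetric.

\begin{lemma}\label{lem:antisym}
Let $w$ and $w'$ have span $n$, with $f_w=f_{w'}$, and write $L=\log(U_w/U_{w'})=\sum_{i\ge1}L_it^i$. Let $\delta\ge0$ be an integer such that $L_i\in K_{i+\delta}$ for $1\le i<n$. Put $z_i=\partial_{i+\delta}L_i$ for these $i$, and $z_i=0$ for $i\le0$. Then
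\[
z_i=-z_{n-\delta-i}\qquad(1\le i<n).
\]
Consequently, if $w$ and $w'$ diverge at $q$, then $q<n/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gradient}, we have $U_wV_w\equiv U_{w'}V_{w'}$ and hence $\log(V_w/V_{w'})\equiv-L$ modulo $t^n$. Subtract the instances of \eqref{equ:adjoint} for $w$ and $w'$ to get
\[
[t^n]\,HU_wV_w\,(\xi\,D'L+\xi'\,DL)=0.
\]
Take $D=\partial_{i+\delta}$ and $D'=\partial_{n-i}$, so that $\xi=t^{i+\delta}/H$ and $\xi'=t^{n-i}/H$. The expression in parentheses is then $(z_{n-\delta-i}+z_i)t^n+O(t^{n+1})$. This proves the first assertion.

For the second, let $\delta$ be the least integer with $L_i\in K_{i+\delta}$ for all $i<n$. Proposition~\ref{pro:two} shows that $\delta\ge0$, and some $z_i$ is nonzero. Then $i$ and $n-\delta-i$ are distinct, and both are at least $q$. Hence $2q<n$.
\end{proof}

\subsection{A pole that does not cancel}

For two arches with $f_e=f_{e'}$, the elements $a(\rho,\lu e\ld)$ and $a(\rho,\lu e'\ld)$ have the same denominator $f_e$. We need to know that it survives in their difference.

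Given $\ell$, put $\cO=K_{\ell-1}[h_\ell,h_{\ell+1},\ldots]$. If $e$ has span $\ell$, then $f_e$ is a prime element of $\cO$. If all arches of a word $w$ enclose words of span less than $\ell$, then \eqref{equ:core} shows that $f_w\in\cO$ and $U_w,V_w\in\cO[t]$.

\begin{lemma}\label{lem:pole}
Let $e$ and $e'$ have span $\ell$, satisfy $f_e=f_{e'}=f$, and diverge at $q$. Let $\rho$ have span $p\le q$. Then $f$ does not divide $f_{\rho\lo e}-f_{\rho\lo e'}$ in $\cO$.
\end{lemma}

\begin{proof}
Put $w=\rho\lo e$, $w'=\rho\lo e'$ and $N=p+\ell$. Since $p<\ell$, the preceding remark applies to $w$, $w'$, $e$ and $e'$. Let $\kappa$ be as in \eqref{equ:kappa}.

Suppose that $f$ divides $f_w-f_{w'}$. If $q>p$, then \eqref{equ:top} says that $f_w-f_{w'}$ is a nonzero element of $K_{\ell-1}$, which is impossible. So $q=p$, and \eqref{equ:top} gives
\[
f_w-f_{w'}=-\kappa f.
\]
Apply $\nabla_N$, and use Lemma~\ref{lem:gradient} together with $V_{w'}\equiv V_{e'}\pmod{t^\ell}$. This yields
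\begin{equation}\label{equ:modf}
U_wV_w\equiv \widetilde U\,V_{w'}\pmod{f,\ t^N},\qquad\text{where }\widetilde U=U_{w'}-\kappa t^pU_{e'}.
\end{equation}
We will obtain two antisymmetries from this situation and show that they are incompatible.

For $r\ne\ell$, let $D_r=\partial_r-(\partial_rf)\partial_\ell$. This derivation preserves $\cO$ and annihilates $f$. Also $D_rH/H=t^r+O(t^{r+1})$.

We claim that $(\widetilde U,V_{w'})$ satisfies \eqref{equ:orth} for $D=D_r$ and $D'=D_{r'}$. The first equation holds because $H\widetilde U$ has no terms in the degrees $J_{w'}\setminus\{N\}$. For the second, note that $D\widetilde U$ is supported on $(I_{w'}\setminus\{0\})\cup\{p\}$, and only the degree $p$ needs attention. Letter number $\ell$ of $(w')^*$ is $\lo$, so $V_{w'}\equiv V_{e'}\pmod{t^{\ell+1}}$. Hence $[t^{N-p}]HV_{w'}=f$, which $D'$ annihilates. This proves the claim.

Let $L=\log(V_w/V_{w'})=\sum_iL_it^i$. Subtract the instances of \eqref{equ:adjoint} for $(U_w,V_w)$ and $(\widetilde U,V_{w'})$. We may differentiate \eqref{equ:modf}, since $D$ and $D'$ annihilate $f$. The result is
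\begin{equation}\label{equ:skewmodf}
[t^N]\,HU_wV_w\,(\xi\,D'L+\xi'\,DL)\equiv0\pmod f.
\end{equation}

We have $L\equiv\log(V_e/V_{e'})\pmod{t^{\ell+1}}$. So $L_i\in K_{\ell-1}$ for $i\le\ell$, and by \eqref{equ:kappaV}, $L=-\kappa t^p+O(t^{p+1})$. Let $\delta$ be the least integer such that $f$ divides $\partial_rL_i$ whenever $1\le i<N$ and $r>i+\delta$. Since $\kappa\in K_{\ell-1}\setminus K_{p-1}$, we have $\delta\ge0$.

For $1\le i<N$, let $z_i$ be the image of $\partial_{i+\delta}L_i$ in the domain $\cO/(f)$, and put $z_i=0$ for $i\le0$. The $z_i$ are not all zero, and $z_i=0$ for $i<p$. Write $M=\ell-\delta$.

Take $r=i+\delta$ and $r'=N-i$ in \eqref{equ:skewmodf}. This is allowed provided that neither equals $\ell$. As in the proof of Lemma~\ref{lem:antisym}, we get
\begin{equation}\label{equ:reflect1}
z_i=-z_{M+p-i}\qquad(1\le i<N,\ \ i\notin\{p,M\}).
\end{equation}
For $i<\ell$, the derivatives $\partial_rL_i$ lie in $K_{\ell-1}$, so those divisible by $f$ are zero. Hence Lemma~\ref{lem:antisym} applies to $e^*$ and $(e')^*$ with the same $\delta$, and gives
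\begin{equation}\label{equ:reflect2}
z_i=-z_{M-i}\qquad(1\le i<\ell).
\end{equation}

We check that $z_i=0$ for $M\le i<N$. For $i<\ell$ this follows from \eqref{equ:reflect2}. For $i=\ell$ it holds because $L_\ell\in K_{\ell-1}$. For $i>\ell$ it follows from \eqref{equ:reflect1}, as $M+p-i<p$.

So a nonzero $z_i$ has $p\le i<M$. If moreover $i>p$, then \eqref{equ:reflect1} and \eqref{equ:reflect2} give
\[
z_i=-z_{M+p-i}=z_{i-p}.
\]
Repeating this step shows that every nonzero $z_i$ equals $z_p$. But then $z_p\neq0$, and $z_{M-p}=-z_p$ is a nonzero term different from $z_p$. This is a contradiction.
\end{proof}

\subsection{Proving the main result}

We can now separate the two factors in Lemma~\ref{lem:gradient}, one block at a time.

\begin{proposition}\label{pro:four}
Let $w^1,\ldots,w^4$ be words of span $n$ such that
\begin{equation}\label{equ:four}
U_{w^1}U_{w^3}\equiv U_{w^2}U_{w^4}\pmod{t^n}.
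\end{equation}
Suppose that $w^j$ begins with $\rho X_j$, where $\rho$ is a word independent of $j$ and $X_j$ is a block. Then $\{X_1,X_3\}=\{X_2,X_4\}$ as multisets.
\end{proposition}

\begin{proof}
Let $p$ be the span of $\rho$, and put $a_j=a(\rho,X_j)$. The coefficient of $t^p$ in \eqref{equ:four} gives
\begin{equation}\label{equ:sum}
a_1+a_3=a_2+a_4.
\end{equation}
By Proposition~\ref{pro:two}, it is enough to show that one of $X_1,X_3$ equals one of $X_2,X_4$. Suppose not.

If all four blocks are single letters, then $X_1=X_3$ and $X_2=X_4$. Now \eqref{equ:sum} gives $a_1=a_2$, a contradiction. So at least one block is an arch. When $X_j$ is an arch, write $X_j=\lu e_j\ld$ and let $\ell_j$ be the span of $e_j$. Let $\ell$ be the greatest of the $\ell_j$.

Apply $\partial_{p+\ell}$ to \eqref{equ:sum}. By Lemma~\ref{lem:arch}(b), we obtain a linear relation among the elements $1/f_{e_j}$ with $\ell_j=\ell$. Reciprocals of distinct elements of $h_\ell+K_{\ell-1}$ are linearly independent over $\QQ$. So each such $f_{e_j}$ occurs equally often for odd $j$ and for even $j$. By symmetry, we may assume that $f_{e_1}=f_{e_2}=f$, with $\ell_1=\ell_2=\ell$. Then either both or neither of $X_3$ and $X_4$ are arches with $f_{e_j}=f$.

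Next apply $\nabla_{p+\ell}$ to \eqref{equ:sum}. A single letter contributes zero modulo $t^\ell$, so Lemma~\ref{lem:arch}(c) gives
\begin{equation}\label{equ:gradsum}
\sum_{j:\ X_j\text{ an arch}}(-1)^j\,t^{\ell-\ell_j}\,\frac{U_{\rho X_j}V_{e_j}}{f_{e_j}}\equiv0\pmod{t^\ell}.
\end{equation}

\smallskip
\emph{Case 1: neither $X_3$ nor $X_4$ is an arch with $f_{e_j}=f$.} Let $e_1$ and $e_2$ diverge at $q$.

Suppose $q<p$. Modulo $t^{q+1}$, every $U_{\rho X_j}$ equals $U_\rho$, so this factor can be cancelled from \eqref{equ:gradsum}. Consider the coefficient of $t^q$ as a rational function of $h_\ell$ over $K_{\ell-1}$. By \eqref{equ:kappaV}, the terms with $j=1,2$ together contribute a nonzero element of $K_{\ell-1}$ divided by $f$. The other terms have no pole at $f=0$. This is a contradiction.

Suppose instead that $q\ge p$. Then $p<\ell$, and Lemma~\ref{lem:arch}(a) shows that $a_3$ and $a_4$ are fractions over $\cO$ whose denominators are prime to $f$. By \eqref{equ:sum}, the same is true of
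\[
a_2-a_1=(f_{\rho\lo e_1}-f_{\rho\lo e_2})/f .
\]
This contradicts Lemma~\ref{lem:pole}.

\smallskip
\emph{Case 2: all four blocks are arches with $f_{e_j}=f$.} Put $W_j=U_{e_j}/U_{\rho X_j}$. By Lemma~\ref{lem:gradient}, the product $U_{e_j}V_{e_j}$ is independent of $j$ modulo $t^\ell$. So \eqref{equ:gradsum} becomes
\[
W_1^{-1}+W_3^{-1}\equiv W_2^{-1}+W_4^{-1}\pmod{t^\ell}.
\]
Each $\rho X_j$ has span $p+\ell+1\le n$. By \eqref{equ:local}, the congruence \eqref{equ:four} therefore holds for the four words $\rho X_j$ modulo $t^{p+\ell+1}$. Take its logarithmic derivative with respect to $h_{p+\ell}$, using Lemma~\ref{lem:arch}(b). This gives
\[
W_1+W_3\equiv W_2+W_4\pmod{t^\ell}.
\]
Both sides have constant term $2$. Dividing one congruence by the other gives $W_1W_3\equiv W_2W_4$, and hence
\[
(W_1-W_2)(W_1-W_4)\equiv0\pmod{t^\ell}.
\]
After exchanging the indices $2$ and $4$ if necessary, $W_1-W_2$ has order at least $\ell/2$ in $t$.

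Let $e_1$ and $e_2$ diverge at $q$. By Lemma~\ref{lem:antisym}, we have $q<\ell/2$. Therefore
\[
U_{e_1}/U_{e_2}\equiv U_{\rho X_1}/U_{\rho X_2}\pmod{t^{q+1}}.
\]
Applying Proposition~\ref{pro:two} to both sides, we find that $q=p$ and that $a_1-a_2\in K_{\ell-1}$. Thus $f$ divides $f_{\rho\lo e_1}-f_{\rho\lo e_2}=(a_2-a_1)f$ in $\cO$. Again this contradicts Lemma~\ref{lem:pole}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ and $w$ be the words of $A$ and $B$. Since $s_v=s_w$, we have $f_v=f_w$, and Lemma~\ref{lem:gradient} gives
\begin{equation}\label{equ:main}
U_vU_{v^*}\equiv U_wU_{w^*}\pmod{t^n}.
\end{equation}
The four words $v,v^*,w,w^*$ are not all equal. Let $\rho$ be the longest word with which they all begin, and consider the next block of each. These four blocks are not all equal. By Proposition~\ref{pro:four}, the blocks of $v$ and $v^*$ differ, and they form the same pair as the blocks of $w$ and $w^*$. Replacing $B$ by $B^\circ$ if necessary, we may assume that $v$ and $w$ have the same next block.

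Now $v\ne w$, so these words diverge at some $b$, and their common prefix of span $b$ includes that block. Lemma~\ref{lem:antisym} gives $b<n/2$. By \eqref{equ:main},
\[
U_v/U_w\equiv U_{w^*}/U_{v^*}\pmod{t^n}.
\]
So Proposition~\ref{pro:two} shows that $v^*$ and $w^*$ also diverge at $b$. Hence $b$ is a neck of all four shapes, with $A[b]=B[b]$ and $A^\circ[b]=B^\circ[b]$. The words of $A[b]$ and $A^\circ[b]$ have different blocks after $\rho$, so $A[b]\ne A^\circ[b]$.
\end{proof}

\section{Adding boxes at one end}\label{sec:adding}

For a connected shape $A$, let $A^+$ be obtained by adding one box at the left end of the bottom row. Although $s_A$ does not determine $A$, comparing it with $s_{A^+}$ does.

\begin{theorem}\label{thm:ratio}
Let $A$ and $B$ be connected skew shapes. Then $s_{A^+}s_B=s_As_{B^+}$ if and only if $A=B$.
\end{theorem}

\begin{proof}
If $A$ has word $w$, then $A^+$ has word $\lo w$. The two shapes have the same number of rows, and $c_{\lo w}=c_w$. So Lemma~\ref{lem:arch}(a), with $\rho$ empty, gives
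\[
s_{A^+}/s_A=f_{\lo w}/f_w=-a(\varnothing,\lu w\ld).
\]
By Proposition~\ref{pro:two}, this element determines $w$.
\end{proof}

In particular, if $s_A=s_B$ with $A\ne B$, then $s_{A^+}\ne s_{B^+}$. The next result treats longer extensions, which need not be the same for the two shapes.

\begin{theorem}\label{thm:prolong}
Let $A\ne B$ be connected skew shapes with $n$ diagonals and $s_A=s_B$, and let their words diverge at $q$. Let $C$ and $C'$ be connected skew shapes with $n+j$ diagonals, where $j\ge1$. Suppose that both have a neck at $n$, with $C[n]=A$ and $C'[n]=B$. If $s_C=s_{C'}$, then $j>q$.
\end{theorem}

\begin{proof}
Define $L$ and the $z_i$ as in Lemma~\ref{lem:antisym} for the words of $C$ and $C'$, with $\delta$ as small as possible. By Proposition~\ref{pro:two}, we have $\delta\ge0$, the $z_i$ are not all zero, and $z_i=0$ for $i<q$.

Put $M=n-\delta$. By \eqref{equ:local}, Lemma~\ref{lem:antisym} applies to both equalities and gives
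\[
z_i=-z_{M+j-i}\quad(1\le i<n+j),\qquad z_i=-z_{M-i}\quad(1\le i<n).
\]
Suppose that $j\le q$. If $z_i\ne0$ and $i>j$, then $z_{M+j-i}\neq0$, so $1\le M+j-i<n$. The two relations then give $z_i=z_{i-j}$. It follows that every nonzero $z_i$ equals $z_j$. This contradicts the first relation.
\end{proof}

The bound can be attained. The words of $4321/2$ and $(4321/11)^\circ$ diverge at $q=1$. These shapes extend by $j=2$ diagonals to $54321/32$ and $(54321/221)^\circ$, which again have equal skew Schur functions by Stembridge's equality.

\section{The classification conjecture}\label{sec:conjecture}

McNamara and van Willigenburg \cite{McvW09} define a composition $D\circ_WE$, in which each box of $D$ is replaced by a copy of $E$ and neighboring copies are joined along a subshape $W$. They conjecture that every equality of connected skew Schur functions is obtained by rotating some of the factors in an iterated composition. Our starting congruence retains all the information needed for this problem.

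\begin{proposition}\label{pro:criterion}
For words $v$ and $w$ of span $n$, the following are equivalent:
\begin{enumerate}
\item $s_v=s_w$;
\item $f_v=f_w$;
\item $U_vU_{v^*}\equiv U_wU_{w^*}\pmod{t^n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have seen that (a) implies (b) and that (b) implies (c). Assume (c). By Lemma~\ref{lem:gradient}, $f_v-f_w$ is constant. It is homogeneous of degree $n$ when $\deg h_r=r$, so it is zero.

Now assume (b), so that $s_vc_w=\pm s_wc_v$. By Theorem~\ref{thm:irreducible}, $s_v$ and $s_w$ are irreducible. Since $s_v$ involves $h_n$ and $c_v$ does not, $s_v$ divides $s_w$. Hence $s_v=\pm s_w$, and the sign is positive because both are Schur-positive.
\end{proof}

In the simplest compositions, the two ends supplied by Theorem~\ref{thm:main} themselves have equal skew Schur functions. We can confirm this whenever the shapes remain thin for one more diagonal.

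\begin{corollary}
Let $b$ be the integer constructed in the proof of Theorem~\ref{thm:main}. If $b+1$ is also a neck of $A$, $A^\circ$, $B$ and $B^\circ$, then the distinct shapes $A[b]$ and $A^\circ[b]$ have the same skew Schur function.
\end{corollary}

\begin{proof}
Let $\sigma$ and $\tau$ be the words of $A[b]$ and $A^\circ[b]$. The words $v$ and $w$ continue after $\sigma$ with the letters $\lo$ and $\li$, in some order. So do $v^*$ and $w^*$ after $\tau$. The coefficient of $t^b$ in \eqref{equ:main} therefore gives $f_\sigma=\pm f_\tau$. Comparing coefficients of $h_b$ shows that the sign is positive. Now apply Proposition~\ref{pro:criterion}.
\end{proof}

We have not proved the conjecture. Proposition~\ref{pro:four} compares the four words only as long as they share a prefix. Beyond that point, the conjecture predicts that the pattern found at the ends of the shape repeats periodically through its middle. Deducing this periodicity from Proposition~\ref{pro:criterion}(c) is the step that remains open.

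\end{document}
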